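\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Noetherianity of Koszul algebras is undecidable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides, from its quadratic relations, whether a Koszul algebra in characteristic zero is Noetherian. The same holds for the left and right conditions separately, even for prime algebras of polynomial growth. The proof is a reduction from Hilbert's tenth problem over the rationals, whose negative solution was announced in 2026. We also show that the one-sided problem remains undecidable for PBW algebras, that is, when the given homogeneous quadratic relations already form a Gr\"obner basis.
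\end{abstract}

\maketitle

\section{Introduction}
Most of noncommutative projective geometry assumes a connected graded algebra that is Noetherian. The algebras themselves usually arrive as lists of quadratic relations, and verifying the assumption is often the hardest part of studying them. In the commutative case Hilbert's basis theorem leaves nothing to check. In the noncommutative case one would like at least a test.

No test can be expected for arbitrary finite presentations, where almost every property is unrecognisable \cite{bok}. Anick \cite{ani} found undecidable questions even about graded presentations, by encoding Diophantine equations in Hilbert series. Well behaved presentations are another matter. Gateva-Ivanova and Latyshev \cite{GL} gave algorithms for several properties of algebras with a finite Gr\"obner basis, although zero divisors and nilpotent elements cannot be recognised in such algebras \cite{IM}. The Noetherian condition can be read off the relations of a finitely presented monomial algebra \cite{okn,ufn}, and Gateva-Ivanova \cite{gat} characterised it for graded strictly ordered algebras with a finite Gr\"obner basis.

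The standard class of well behaved graded algebras is that of Koszul algebras, with the PBW algebras as its most explicit members. To our knowledge it has remained open whether Noetherianity can be recognised in either class. The grading is a real constraint. A graded Noetherian algebra cannot grow exponentially \cite{SZ}. Nor can one simply homogenise an ungraded example, because a Rees algebra is Noetherian only if the associated graded algebra is.

In this article we show that Noetherianity of Koszul algebras is undecidable. From an integer polynomial we compute a Koszul algebra that is Noetherian on both sides exactly when the polynomial has no rational zero (Theorem \ref{thm1}). This reduction is unconditional. Undecidability then follows from the negative solution of Hilbert's tenth problem over $\Q$ in the recent preprint \cite{oai}. A second reduction gives the one-sided result for PBW algebras (Theorem \ref{thm2}).

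Our algebras are matrix variants of idealizers in twisted coordinate rings. These rings come from Artin and Van den Bergh \cite{AV}, and in the multigraded case from Chan \cite{cha}. That the Noetherian property of an idealizer depends on how orbits meet a subvariety is due to Rogalski \cite{rog} and Sierra \cite{sie}, following Stafford \cite{sta}. Reynolds \cite{rey} linked it to integer points on curves in the setting of skew group rings. The work here is to encode an arbitrary equation on a \emph{projective} variety, by a single divisor, while keeping the algebra Koszul whatever the answer. For this we use unipotent automorphisms of a power of an elliptic curve, together with Faltings' theorem.

\section{Ring constructions}
Fix a field $K$ of characteristic zero, with algebraic closure $\overline K$. A connected graded $K$-algebra $\Lambda$ is \emph{Koszul} if $\Tor_p^\Lambda(K,K)$ is concentrated in degree $p$ for every $p$. It is then generated in degree one, with quadratic relations. It is \emph{PBW} if it has a Gr\"obner basis of homogeneous quadratic relations, and PBW algebras are Koszul \cite{PP}. We order $\N^k$ componentwise and write $|g|$ for the sum of the entries of $g$. ``Almost all'' means all but finitely many.

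Let $X$ be a smooth, geometrically integral projective variety over $K$, and let $g\mapsto\sigma_g$ be an action of $\Z^k$ on $X$. Suppose that we have divisors $\Delta_g$, for $g\in\N^k$, such that
\begin{equation}\label{cocycle}
\Delta_{g+h}=\sigma_h^*\Delta_g+\Delta_h,
\end{equation}
and such that, for all divisors $A$ and $A'$,
\begin{equation}\label{positive}
\Delta_g-A-\sigma_g^*A'\text{ is ample for almost all }g\in\N^k.
\end{equation}
Put $L_g=\cO_X(\Delta_g)$ and $B_g=H^0(X,L_g)$. Then $B=\bigoplus_gB_g$ is a domain, in which the product of $s\in B_g$ and $s'\in B_h$ is the rational function $\sigma_h^*(s)s'\in B_{g+h}$.

Let $V\subsetneq X$ be a closed subscheme with ideal sheaf $\cI$. Then $I=\bigoplus_{g\neq0}H^0(X,\cI L_g)$ is a nonzero left ideal of $B$. Write $B_+=\bigoplus_{g\ne0}B_g$. All of our algebras have the form
\[
\Lambda=K\oplus J\subseteq M_2(B),\qquad J=\begin{pmatrix}B_+&I\\B_+&I\end{pmatrix},
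\]
graded by $|g|$. Since $B$ is a domain and $M_2(I)\subseteq\Lambda$, the algebra $\Lambda$ is prime.

The following criterion adapts the arguments of \cite{AV,rog,sie} to $\Lambda$.

\begin{prop}\label{orbit}
Let $\Lambda$ be as above.
\begin{enumerate}
\item If some $z\in X(K)$ has $\sigma_gz\in V$ for infinitely many $g\in\N^k$, then $\Lambda$ is not left Noetherian.
\item If each $z\in X(\overline K)$ has $\sigma_gz\in V$ for only finitely many $g\in\N^k$, then $\Lambda$ is left Noetherian.
\item If $V$ is an effective divisor, and each $z\in X(\overline K)$ has $\sigma_{-g}z\in V$ for only finitely many $g\in\N^k$, then $\Lambda$ is right Noetherian.
\end{enumerate}
\end{prop}
\begin{proof}
We first replace $\Lambda$ by the ring
\[
M=\begin{pmatrix}B&I\\B&K+I\end{pmatrix},
\]
in which $J$ is an ideal of finite codimension. If $\Lambda$ is left Noetherian then so is the finite $\Lambda$-module $M$. Conversely, suppose that $M$ is left Noetherian, and let $Q_n$ be an ascending chain of left ideals of $\Lambda$. Eventually $MQ_n$ is a fixed left ideal $Q$, and then $JQ\subseteq Q_n\subseteq Q$. As $Q/JQ$ is finite dimensional, the chain stabilises. The same holds on the right. By taking leading terms for the lexicographic well-order of $\N^k$, we may also restrict attention to $\N^k$-graded submodules.

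The second column of $M$ embeds in the first. The submodules of the first column are the pairs $(W,U)$ consisting of a left ideal $W$ of $B$ and a subspace $U$ with
\[
W\subseteq U\subseteq(W:I):=\{b\in B\mid Ib\subseteq W\}.
\]
So $M$ is left Noetherian if and only if $B$ is, and $(W:I)/W$ is finite dimensional for every graded left ideal $W$. Similarly, the first row of $M$ has codimension one in the second, and its submodules are the pairs $(W,U)$ with $W$ a right ideal and $WI\subseteq U\subseteq W\cap I$. So $M$ is right Noetherian if $B$ is, and $(W\cap I)/WI$ is finite dimensional for every graded right ideal $W$.

We use Fujita's vanishing theorem \cite[Theorem 1.4.35]{laz}. Combined with Castelnuovo--Mumford regularity, it gives for each coherent sheaf $\cG$ a divisor $A$ such that $\cG(A+A')$ is globally generated and has no higher cohomology whenever $A'$ is nef. By \eqref{positive}, for any invertible sheaf $\mathcal N$ and almost all $h$,
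\begin{equation}\label{vanish}
\cG\otimes L_h\text{ and }\sigma_h^*\cG\otimes\mathcal N\otimes L_h\text{ are globally generated and have }H^1=0.
\end{equation}

For (1), let $W_g$ consist of the sections of $L_g$ that vanish at $z$. This defines a left ideal, and $W_g\ne B_g$ for almost all $g$. If $\sigma_gz\in V$ then $IB_g\subseteq W$. Hence $(W:I)/W$ is infinite dimensional.

For (2), let $W$ be a graded left ideal, and let $\cW_g$ be the ideal sheaf for which $W_g$ generates $\cW_gL_g$. Then $\cW_g\subseteq\cW_{g+h}$ whenever $L_h$ is globally generated. By Dickson's lemma, any infinite set $\Sigma\subseteq\N^k$ therefore contains a sequence $g_0<g_1<\cdots$ along which $\cW_g$ is a constant $\cW$. Take the exact sequence
\[
0\to\cK\to W_{g_0}\otimes\cO_X\to\cW L_{g_0}\to0
\]
and tensor it with $\sigma_{g_0}^*L_h$, where $h=g_n-g_0$. By \eqref{vanish}, for all large $n$ we obtain
\begin{equation}\label{full}
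B_{g_n-g_0}W_{g_0}=W_{g_n}=H^0(X,\cW L_{g_n}).
\end{equation}
In particular $W$ cannot need new generators in infinitely many degrees, so $B$ is left Noetherian.

Now suppose that $\Sigma=\{g\mid(W:I)_g\ne W_g\}$ is infinite, and choose the sequence in this set. Let $n$ be large and $s\in(W:I)_{g_n}\setminus W_{g_n}$. Choose $n'>n$ such that $\cI L_h$ is globally generated, where $h=g_{n'}-g_n$. From $I_hs\subseteq W_{g_{n'}}$ we get $(\sigma_{g_n}^*\cI)s\subseteq\cW L_{g_n}$. By \eqref{full}, $s$ has nonzero image in $(\cO_X/\cW)\otimes L_{g_n}$, so some associated point of $\cO_X/\cW$ lies in $\sigma_{g_n}^{-1}V$. There are finitely many associated points, so one of them does this for infinitely many $n$. Any $\overline K$-point of its closure contradicts the hypothesis.

For (3), let $W$ be a graded right ideal, and now let $W_g$ generate $(\sigma_g^*\cW_g)L_g$. As before, any infinite set $\Sigma$ contains a sequence $g_0<g_1<\cdots$ with $\cW_{g_n}=\cW$ constant. Put $g=g_n$ and $h=g-g_0$. Pull back the surjection $W_{g_0}\otimes\cO_X\to(\sigma_{g_0}^*\cW)L_{g_0}$ along $\sigma_h$, and tensor with the invertible sheaf $L_h$ or $\cI L_h$. Applying \eqref{vanish} to its kernel gives, for large $n$,
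\[
W_{g_0}B_h=H^0\bigl(X,(\sigma_g^*\cW)L_g\bigr),\qquad
W_{g_0}I_h=H^0\bigl(X,(\sigma_g^*\cW)\cI L_g\bigr).
\]
The first equality shows that $B$ is right Noetherian. For large $n$, the hypothesis ensures that $V$ contains no associated point of $\cO_X/\sigma_g^*\cW$. Since $\cI$ is locally principal, this gives $\sigma_g^*\cW\cap\cI=(\sigma_g^*\cW)\cI$. The second equality then yields $(W\cap I)_g=(WI)_g$. As $\Sigma$ was arbitrary, $W\cap I$ and $WI$ agree in almost all degrees.
\end{proof}

\section{Equations}
We use two facts from Diophantine geometry.
\begin{itemize}
\item {\bf Diophantine Fact 1.} No algorithm decides whether a polynomial with integer coefficients has a rational zero.
\item {\bf Diophantine Fact 2.} Let $H$ be a closed subvariety of an abelian variety $A$ over an algebraically closed field of characteristic zero. Suppose that $H$ contains no translate of a nonzero abelian subvariety. Then $H$ meets every finitely generated subgroup of $A$ in a finite set. Moreover, for large $n$ the map
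\[
\alpha_n\colon H^n\to A^{n-1},\qquad (z_1,\dots,z_n)\mapsto(2z_1-z_2,\dots,2z_{n-1}-z_n)
\]
is finite.
\end{itemize}
Fact 1 is the main theorem of \cite{oai}; see also \cite{sun}. It is needed only to pass from our reductions to undecidability. The first assertion of Fact 2 is the case of the Mordell--Lang conjecture proved by Faltings \cite{fal1,fal2}, and the second is \cite[Lemma 4.1]{fal1}.

From now on $f$ denotes a polynomial with integer coefficients. We first make the question about $f$ homogeneous, by a device of R.~M.~Robinson (see \cite{smo}).

\begin{lem}\label{forms}
From $f$ one can compute integral quadratic forms $Q_1,\dots,Q_r$ in $s$ variables with the following properties. If $f$ has a rational zero, then the $Q_i$ have a common zero in $\N^s\setminus\{0\}$. If not, then they have no common zero in $\Q^s\setminus\{0\}$. The fourth power of the last variable has coefficient $1$ in $\sum_iQ_i^2$.
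\end{lem}
\begin{proof}
By naming intermediate products, replace $f=0$ by a system of equations of degree at most two. Then write each unknown as a difference of two unknowns, so that a solvable system has a nonnegative solution. Call the unknowns $z_1,\dots,z_n$. Homogenise each equation to degree two using $z_0$, and add the forms
\[
v^2-2w^2-z_0^2,\qquad z_1^2+\dots+z_n^2+t_1^2+\dots+t_4^2-v^2.
\]
At a rational zero with $z_0=0$ we have $v=w=0$, so all the variables vanish. Thus a nonzero common zero solves the system. Conversely, given a nonnegative solution, put $z_0=1$ and take a solution of Pell's equation with $v$ large. Choose the $t_i$ by the four squares theorem, and clear denominators. The last variable is $t_4$.
\end{proof}

Proposition \ref{orbit} concerns all orbits, not just the intended one. We therefore need equations whose unsolvability survives shifts of the unknowns and changes of the constant terms.

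\begin{lem}\label{stable}
From $f$ one can compute $\Phi=(\Phi_1,\dots,\Phi_m)$, a list of $m\geq2$ nonzero integral polynomials in $k$ variables, of degree at most two and without constant terms, such that the following hold.
\begin{enumerate}
\item If $f$ has a rational zero, then for each $N\ge1$ there are infinitely many $g\in\N^k$ with $\Phi(Ng)=0$.
\item If not, then for all $\theta\in\Q^k$ and $c\in\Q^m$ there are only finitely many $g\in\Z^k$ with $\Phi(g+\theta)=c$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the forms of Lemma \ref{forms}, omitting any that are zero. Use $k=2s+1$ variables $(a,\rho,b)$, where $a$ and $b$ are $s$-tuples. Let $\Phi$ consist of
\[
Q_i(a),\qquad Q_i(b),\qquad\rho-\|a\|^2,\qquad b_j-\rho a_j\qquad(i\le r,\ j\le s),
\]
where $\|a\|^2=\sum_ja_j^2$. For (1), let $a$ range over the multiples of $Na_0$, where $a_0\in\N^s\setminus\{0\}$ is a common zero of the $Q_i$.

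For (2), suppose that infinitely many $(a,\rho,b)\in\theta+\Z^k$ satisfy
\[
Q_i(a)=c_i,\qquad Q_i(b)=c_i',\qquad\rho=\|a\|^2+c'',\qquad b=\rho a+c''',
\]
with the constants fixed. Since $a$ determines $\rho$ and $b$, the norm $\|a\|$ is unbounded. Expanding $Q_i(\rho a+c''')$ gives $c_i'=\rho^2c_i+O(\rho\|a\|)$. Divide by $\rho^2$ and use $\rho\sim\|a\|^2$ to get $c_i=0$. Thus some nonzero rational $a$ is a common zero of the $Q_i$, and $f$ has a rational zero.
\end{proof}

Finally we need one divisor that can stand in for $m$ equations. Let $E$ be the elliptic curve $y^2+y=x^3-x$ over $\Q$, and let $P=(0,0)$, a point of infinite order. We write $0$ for the identity of $E$. Let $D_m$ be the ample divisor on $E^m$ obtained by summing the pullbacks of $0$ under the $m$ projections.

\begin{lem}\label{hyper}
Given $m\ge2$, one can compute a divisor $H\in|3(m+1)D_m|$, defined over $\Q$, that contains $0$ and contains no translate of a nonzero abelian subvariety over any extension field.
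\end{lem}
\begin{proof}
Let $\Pi$ be the projective space of members of the linear system that pass through $0$. As $3D_m$ is very ample, any $m+2$ distinct points impose independent conditions on $|3(m+1)D_m|$. So containing a given curve imposes at least $m+1$ conditions on $\Pi$. The translates of an elliptic curve form a family of dimension at most $m$, and $E^m$ has only countably many elliptic subgroups. Every nonzero abelian subvariety contains one of these. Hence a very general complex member of $\Pi$ contains no forbidden translate, and it is irreducible by Bertini's theorem.

By Fact 2, the map $\alpha_n$ is finite for this member and some $n$. For fixed $n$, finiteness of $\alpha_n$ is a Zariski open condition on $\Pi$, by properness and semicontinuity of fibre dimension. It therefore holds for a rational member too. The condition can be tested by elimination, so we can search for a suitable pair $(H,n)$. Such an $H$ contains no translate $c+C$ of a nonzero abelian subvariety, since otherwise the points $(c+z,c+2z,\dots,c+2^{n-1}z)$ with $z\in C$ would lie in one fibre.
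\end{proof}

\section{Main argument}
Fix $f$, and let $\Phi$ and $H$ be as in Lemmas \ref{stable} and \ref{hyper}. We build the data $X,\sigma,\Delta,V$ over $\Q$ and extend scalars to $K$.

{\bf Step 0.} The action. Let $\ell_1,\dots,\ell_\kappa$ be the linear forms $|g|+g_\mu+g_\nu$, for $1\le\mu\le\nu\le k$. Those with $\mu=\nu$ are a basis of the rational linear forms, and the others are their pairwise averages. Hence the squares $\ell_j^2$ span the rational quadratic forms. Also $\ell_j(g)\ge|g|$ on $\N^k$.

Put $d=k+\kappa$ and $X=E^k\times E^\kappa=E^d$, with points written $(x,y)$. Integral linear forms can be evaluated on tuples of points of $E$, so we may define
\[
\sigma_g(x,y)=\Bigl(x+gP,\ \bigl(y_j+2\ell_j(g)\ell_j(x)+\ell_j(g)^2P\bigr)_{j\le\kappa}\Bigr).
\]
Direct substitution gives $\sigma_g\sigma_h=\sigma_{g+h}$.

{\bf Step 1.} The divisors $\Delta_g$. Define maps $X\to E$ by
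\[
\xi_{j,i}(x,y)=\ell_j(x)+iP,\qquad\eta_{j,i}(x,y)=y_j+2i\ell_j(x)+i^2P.
\]
Composing either map with $\sigma_h$ replaces $i$ by $i+\ell_j(h)$. Therefore \eqref{cocycle} holds for
\[
\Delta_g=\sum_{j=1}^{\kappa}\ \sum_{0\le i<\ell_j(g)}\bigl(\xi_{j,i}^*(0)+\eta_{j,i}^*(0)\bigr).
\]

We recall how to test ampleness on a power of $E$ \cite[\S\S16, 21]{mum}. The pullback of a point under a nonzero integral linear form $\lambda$, or under a translate of it, has numerical class represented by the quadratic form $\lambda^2$. An integral combination of these classes is ample exactly when its quadratic form is positive definite. In that case the line bundle has no higher cohomology, and its space of sections has dimension equal to the determinant of the form.

Write $[A]$ for the form of a divisor $A$, in real variables $(x,y)$. With $D=D_d$ and $n_j=\ell_j(g)$, we have $[D]=\|x\|^2+\|y\|^2$ and
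\begin{align*}
[\sigma_g^*D]&=\|x\|^2+\sum_j\bigl(y_j+2n_j\ell_j(x)\bigr)^2,\\
[\Delta_g]&=\sum_j\Bigl(n_j\ell_j(x)^2+\sum_{0\le i<n_j}\bigl(y_j+2i\ell_j(x)\bigr)^2\Bigr).
\end{align*}
As $n\to\infty$, the binary form $\frac1n\sum_{0\le i<n}\bigl((1-\frac in)\alpha+\frac in\beta\bigr)^2$ tends to the positive definite form $\frac13(\alpha^2+\alpha\beta+\beta^2)$. Apply this with $n=n_j$, $\alpha=y_j$ and $\beta=y_j+2n_j\ell_j(x)$. Since the $\ell_j$ span the linear forms, there is $c>0$ such that
\[
[\Delta_g]\ge c\,|g|\,\bigl([D]+[\sigma_g^*D]\bigr)
\]
for all large $|g|$. As $D$ is ample, this proves \eqref{positive}.

{\bf Step 2.} The divisor $V$. After multiplying each $\Phi_i$ by a positive integer, we can write
\[
\Phi_i(g)=\sum_\mu c_{i\mu}g_\mu+\sum_jc'_{ij}\ell_j(g)^2
\]
with integer coefficients. Let $\varphi\colon X\to E^m$ be the homomorphism with components
\[
\varphi_i(x,y)=\sum_\mu c_{i\mu}x_\mu+\sum_jc'_{ij}y_j.
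\]
Its image is a nonzero abelian subvariety, so it is not contained in $H$. Thus $V=\varphi^*H$ is an effective divisor, with $[V]=3(m+1)\sum_i\varphi_i^2$.

{\bf Step 3.} Rescaling. Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\Z^k$. By \eqref{positive}, there is $N\geq 1$ such that
\begin{equation}\label{margin}
\Delta_e-V-2D-2\sigma_e^*D\text{ is ample for }e=N\varepsilon_1,\dots,N\varepsilon_k.
\end{equation}
We can find $N$ by testing quadratic forms for positive definiteness. Let $\Lambda_f$ be the algebra of Section 2 built from the action $g\mapsto\sigma_{Ng}$, the divisors $\Delta_{Ng}$, and $V$.

\begin{thm}\label{thm1}
From $f$ one can compute a quadratic presentation of $\Lambda_f$ with rational coefficients. Over every field of characteristic zero, $\Lambda_f$ is a prime Koszul algebra of polynomial growth. If $f$ has no rational zero, then $\Lambda_f$ is left and right Noetherian. If $f$ has a rational zero, then $\Lambda_f$ is not left Noetherian.
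\end{thm}
\begin{proof}
We begin with the Noetherian property. We have $\varphi_i(\sigma_g0)=\Phi_i(g)P$, and $0\in H$. So if $f$ has a rational zero, Lemma \ref{stable}(1) gives infinitely many $g\in\N^k$ with $\sigma_{Ng}0\in V$, and Proposition \ref{orbit}(1) applies.

Suppose that $f$ has no rational zero, and let $z=(x,y)\in X(\overline K)$. The points $\varphi(\sigma_gz)$, for $g\in\Z^k$, lie in a finitely generated subgroup of $E^m(\overline K)$. By Fact 2, only finitely many distinct points of this form lie on $H$. Choose a group homomorphism $\psi\colon E(\overline K)\to\Q$ with $\psi(P)=1$, and put $\theta=(\psi(x_1),\dots,\psi(x_k))$. Then
\begin{align*}
\psi\bigl(\varphi_i(\sigma_gz)\bigr)&=\sum_\mu c_{i\mu}(\theta_\mu+g_\mu)+\sum_jc'_{ij}\bigl(\psi(y_j)+2\ell_j(g)\ell_j(\theta)+\ell_j(g)^2\bigr)\\
&=\Phi_i(g+\theta)+\sum_jc'_{ij}\bigl(\psi(y_j)-\ell_j(\theta)^2\bigr).
\end{align*}
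The last sum does not depend on $g$. By Lemma \ref{stable}(2), the map $g\mapsto\varphi(\sigma_gz)$ has finite fibres. Hence $\sigma_gz\in V$ for only finitely many $g\in\Z^k$, and parts (2) and (3) of Proposition \ref{orbit} apply.

Next we prove that $\Lambda=\Lambda_f$ is Koszul. We combine lexicographic shelling \cite{bjo} with the method of cohomology vanishing along diagonals \cite{InM}. For the rest of the proof, $\sigma_g$ and $\Delta_g$ denote the rescaled data, so \eqref{margin} holds for $e=\varepsilon_1,\dots,\varepsilon_k$.

Fix $g\in\N^k$ with $|g|=n\ge1$. The part of $\Tor^\Lambda(K,K)$ in multidegree $g$ is the homology of the bar complex. Its $p$th term is
\[
\bigoplus_{0=g_0<g_1<\dots<g_p=g}J_{g_p-g_{p-1}}\otimes\dots\otimes J_{g_1-g_0},
\]
and its differential deletes interior members of the chain by multiplying adjacent factors. We must show that there is no homology for $p<n$.

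Write each difference $g_i-g_{i-1}$ as a nondecreasing word in the letters $\varepsilon_1<\dots<\varepsilon_k$, and concatenate these words in order of increasing $i$. Deleting a member of the chain sorts a segment of the resulting word $w$, so it cannot increase $w$ lexicographically. We may therefore filter the complex by $w$. The chains with word $w$ are those subchains of the maximal chain spelled by $w$ that contain every point at which $w$ descends. So the corresponding subquotient is a tensor product, over the maximal nondecreasing runs of $w$, of complexes of the following kind: fix a maximal chain, and take the terms indexed by all its subchains with the same endpoints. It suffices to show that such a complex has homology only in its top degree.

Fix, then, a maximal chain $0=g_0<g_1<\dots<g_n$, and put
\[
M_i=\cO_X(\Delta_{g_i}-\Delta_{g_{i-1}}),\qquad\cF_i=\cO_X\oplus\cO_X(-\sigma_{g_i}^*V).
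\]
For $a<b$, pullback along $\sigma_{g_a}$ identifies $J_{g_b-g_a}$ with
\[
K^2\otimes H^0(X,\cF_a\otimes M_{a+1}\otimes\dots\otimes M_b).
\]
Here $K^2$ records the row and $\cF_a$ the column. Multiplication at $g_i$ becomes ordinary multiplication of sections, together with the contraction $\cF_i\otimes K^2\to\cO_X$ that sends $(s_1,s_2)\otimes(\lambda_1,\lambda_2)$ to $\lambda_1s_1+\lambda_2s_2$.

On $X^n$, with points $(z_1,\dots,z_n)$ and projections $\pr_i$, let $Z_i$ be the diagonal $z_i=z_{i+1}$. Contraction followed by restriction gives a complex
\[
\cC_i=\bigl[\pr_{i+1}^*\cF_i\otimes K^2\longrightarrow\cO_{Z_i}\bigr]
\]
in cohomological degrees $0$ and $1$. By the K\"unneth formula, our complex is the complex of global sections of
\[
\cC=K^2\otimes\pr_1^*\cF_0\otimes\bigotimes_{i=1}^n\pr_i^*M_i\otimes\bigotimes_{i=1}^{n-1}\cC_i,
\]
with cohomological degree $n-p$. By \eqref{margin}, each term of $\cC$ is a sum of ample line bundles on abelian subvarieties, and so has no higher cohomology. It remains to show that $\cC$ has no hypercohomology in positive degrees.

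One summand $\cO$ of $\pr_{i+1}^*\cF_i\otimes K^2$ maps to $\cO_{Z_i}$ by restriction, and the whole differential factors through this summand. Hence $\cC_i$ is the direct sum of $[\cO\to\cO_{Z_i}]$ and three line bundles in degree $0$. These are $\cO$ and two copies of $\cO(-\pr_{i+1}^*\sigma_{g_i}^*V)$.

The diagonal $Z_i$ is the intersection of the $d$ divisors $Z_{i,1},\dots,Z_{i,d}$ on which the respective coordinates of $\sigma_{g_i}z_{i+1}-\sigma_{g_i}z_i$ vanish. These differences, for all $i$ and together with $z_1$, define an automorphism of $X^n$. So all the $Z_{i,\nu}$ meet transversally, and the sheaves $\cO_{Z_i}$ are Tor-independent. We may thus replace each $[\cO\to\cO_{Z_i}]$ by the Koszul resolution of the ideal sheaf of $Z_i$.

It follows that $\cC$ is quasi-isomorphic to a bounded complex in nonpositive degrees whose terms are sums of line bundles $\bigotimes_i\pr_i^*M_i\otimes\cO(-\Theta)$. Each $\Theta$ is a sum of some of the divisors $Z_{i,\nu}$ and $\pr_{i+1}^*\sigma_{g_i}^*V$, each taken at most once. With $q_i=[\sigma_{g_i}^*D]$, the form of $\sum_\nu Z_{i,\nu}$ is
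\[
q_i(z_{i+1}-z_i)\le2q_i(z_i)+2q_i(z_{i+1}).
\]
Writing $e_i=g_i-g_{i-1}$, the form of any of our line bundles is therefore at least
\[
\sum_{i=1}^n\bigl[\sigma_{g_{i-1}}^*(\Delta_{e_i}-V-2D-2\sigma_{e_i}^*D)\bigr](z_i),
\]
which is positive definite by \eqref{margin}. These line bundles have no higher cohomology, so the hypercohomology vanishes in positive degrees. Thus $\Lambda$ is Koszul.

In particular $\Lambda$ is generated by $\Lambda_1$, and its relations are the kernel of $\Lambda_1\otimes\Lambda_1\to\Lambda_2$. The spaces involved are sums of Riemann--Roch spaces of explicit divisors on $E^d$ over $\Q$. Their bases and this multiplication map can be computed by elimination, and they commute with extension of scalars. Primeness was noted in Section 2. Finally $\dim B_g=\det[\Delta_g]$ is a polynomial in $g\neq0$, so $\Lambda$ has polynomial growth.
\end{proof}

\begin{cor}\label{cor1}
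Let $K$ have characteristic zero. No algorithm, given a rational quadratic presentation known to define a prime Koszul $K$-algebra of polynomial growth, decides whether that algebra is Noetherian. The same holds for left Noetherianity and for right Noetherianity.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm1} with Fact 1. For the right-hand condition use the opposite algebra, which is again Koszul.
\end{proof}

The polynomials with a rational zero are recursively enumerable, so by Fact 1 those without one are not. This rules out even a complete method of certifying Noetherianity.

\begin{cor}
No recursively enumerable set of rational quadratic presentations contains every presentation of a Noetherian Koszul algebra while containing no presentation of a non-Noetherian Koszul algebra.
\end{cor}

The algebras $\Lambda_f$ are Koszul for a geometric reason. For the one-sided problem we can arrange that Koszulness is visible from the relations.

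\begin{thm}\label{thm2}
From $f$ one can compute a set of homogeneous quadratic relations with rational coefficients that form a Gr\"obner basis for the degree-lexicographic order. Over every field of characteristic zero, they define a prime algebra of polynomial growth that is left Noetherian if and only if $f$ has no rational zero. Hence, by Fact 1, left Noetherianity of PBW algebras is undecidable.
\end{thm}
\begin{proof}
Take the forms of Lemma \ref{forms}, now calling their variables $u_1,\dots,u_k$, and put $F=\sum_iQ_i^2$. Let $C$ be the polynomial ring in the $u_i$ and further variables $x_{ij}$, for $1\le i<j\le k$, and let $X=\operatorname{Proj}C$. Define
\[
\sigma_g^*u_i=u_i,\qquad\sigma_g^*x_{ij}=x_{ij}+g_iu_j-g_ju_i.
\]
Let $\Delta_g$ be $4|g|$ times the invariant hyperplane $u_1=0$. Then \eqref{cocycle} and \eqref{positive} hold, and we may identify $B_g$ with $C_{4|g|}$. Let $V$ be defined by the saturated ideal $\mathfrak a$ generated by $F$ and all the $x_{ij}$, so that $I_g=\mathfrak a_{4|g|}$ for $g\neq0$. The resulting algebra $\Lambda$ is prime and has polynomial growth.

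If $F(g)=0$ with $0\ne g\in\N^k$, then the point $u=g$, $x=0$ lies on $V$ and is fixed by $\sigma_g$. So $\Lambda$ is not left Noetherian. Conversely, suppose that $z=(u,x)\in X(\overline K)$ has $\sigma_gz\in V$ for infinitely many $g\in\N^k$. Then $u\neq0$ and $F(u)=0$. By Dickson's lemma two of these $g$ differ by some nonzero $h\in\N^k$, and then $h_iu_j=h_ju_i$ for all $i,j$. Thus $h$ is proportional to $u$, so $F(h)=0$. By Proposition \ref{orbit} and Lemma \ref{forms}, $\Lambda$ is left Noetherian exactly when $f$ has no rational zero.

We now find the Gr\"obner basis, beginning with $B$. Order the variables so that $u_1<\dots<u_k$ precede all the $x_{ij}$. Write monomials as nondecreasing words, and compare those of equal degree lexicographically. This is a multiplicative order, each $\sigma_g^*$ preserves leading terms, and $F$ has leading term $u_k^4$.

For $j\le k$ and a monomial $m$ of degree four, introduce a letter $[j,m]$. It denotes $m\in B_{\varepsilon_j}$, except that $[j,u_k^4]$ denotes $F\in B_{\varepsilon_j}$. Call the letter \emph{marked} if $m=u_k^4$ or $m$ involves some $x_{ij}$. Order the letters first by $m$ and then by $j$. Call a word $[j_1,m_1]\cdots[j_n,m_n]$ \emph{sorted} if $j_1\le\dots\le j_n$ and the concatenation $m_1\cdots m_n$ is nondecreasing.

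The value of any word has leading term $m_1\cdots m_n$, so the sorted words form a basis of $B$. Those ending in a marked letter lie in $I$. Their leading terms are the monomials divisible by $u_k^4$ or by some $x_{ij}$, so by counting dimensions they form a basis of $I$.

An unsorted word $[i,m][j,m']$ is a combination of sorted words $[i',p][j',p']$ with $i'=\min(i,j)$, $j'=\max(i,j)$ and $pp'\le mm'$ as monomials. Sorting the concatenation of $m$ and $m'$ can only decrease it lexicographically, so $p\le m$. If $p=m$, then $i'\le i$ and $p'\le m'$. Hence each of these sorted words is lexicographically smaller than $[i,m][j,m']$.

As generators of $\Lambda$ take the triples $(r,a,c)$, where $r,c\in\{1,2\}$ and $a$ is a letter, required to be marked if $c=2$. This triple denotes the matrix whose only nonzero entry is $a$, in row $r$ and column $c$. Order the generators by $c$, then by $a$, then by $r$. Call a word \emph{normal} if it is empty or has the form
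\[
(r,a_1,1)(1,a_2,1)\cdots(1,a_n,c)
\]
with $a_1\cdots a_n$ sorted; for $n=1$ this means any generator. The normal words form a basis of $\Lambda$, and a word is normal exactly when all its subwords of length two are.

Consider a word $(r,a,c)(r',a',c')$ that is not normal. If $c\neq r'$, its value is zero. Otherwise, expanding $aa'$ in sorted words $bb'$ expresses it as a combination of normal words $(r,b,1)(1,b',c')$. If $c=2$, these have a smaller first generator. If $c=1$, then $aa'$ is unsorted, and they are smaller by the calculation in $B$. These computable quadratic relations therefore reduce every word to a combination of normal words. As the normal words are linearly independent, the relations form a Gr\"obner basis.
\end{proof}

Passing to the opposite algebra, and comparing words from the right, gives the right-hand version of Theorem \ref{thm2}. We have not settled the two-sided problem for PBW algebras. The subscheme $V$ in Theorem \ref{thm2} is not a divisor, and we do not know whether the algebras of Theorem \ref{thm1} have finite Gr\"obner bases. Our methods also leave open the corresponding questions for Koszul domains and in positive characteristic.

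\end{document}
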